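\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\hK}{\widehat K}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\crt}{^{\scriptscriptstyle CRT}}
\newcommand{\scrt}{_{\scriptscriptstyle CRT}}
\newcommand{\ct}{{\it CRT}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
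\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Real C*-Algebras, the Kasparov Product,\\ and a Multiplicative Universal Coefficient Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boersema's universal coefficient theorem determines the united $KK$-theory of two real C*-algebras up to an extension, which need not split. We solve this extension problem and also compute the Kasparov product. The answer comes from an explicit deformation of three of the relations in united $K$-theory. If $A$ and $B$ are separable and the complexification of $A$ satisfies the UCT, then $KK(A,B)$ is a group of triples of matrices over the deformed ring, modulo explicit relations, and the product is given by matrix multiplication. This gives an algebraic model for the real bootstrap category, and for the homotopy category of $KO$-modules, without inverting~$2$. As a corollary, the real bootstrap category is a full subcategory of the derived category of an explicit differential graded ring, although it is not equivalent to any algebraic triangulated category.
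\end{abstract}

\section{Introduction}

For complex C*-algebras in the bootstrap category, the Universal Coefficient Theorem (UCT) of Rosenberg and Schochet \cite{RS} does more than place $KK$-theory in a short exact sequence. The sequence splits, and the splitting can be made compatible with the Kasparov product (Section~7 of \cite{RS}, Section~23.11 of \cite{Black}). A $KK$-element is then a pair $(\phi,x)$ consisting of a homomorphism and an extension class, and
$$(\phi',x')\circ(\phi,x)=(\phi'\phi,\ \phi'x+x'\phi).$$
In this way $K$-theory describes the whole category.

For real C*-algebras the appropriate invariant is united $K$-theory $K\crt$, introduced for spectra by Bousfield \cite{Bou} and for C*-algebras by Boersema \cite{Kun}. It combines real, complex and self-conjugate $K$-theory into a \ct-module, that is, a graded module over a certain ring $\Lambda$ of operations. The main theorem of \cite{UCT} states that for separable $A$ and $B$, with $\C\otimes A$ in the bootstrap category, there is an exact sequence
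\begin{multline}\label{old}
0\to\Ext\scrt(K\crt(A),K\crt(B))\to KK\crt(A,B)\\
\to\Hom\scrt(K\crt(A),K\crt(B))\to0,
\end{multline}
whose first map has degree $-1$. This sequence does not split in general, even as a sequence of groups. So it leaves open what the middle term is. It also determines the product of two $KK$-elements only modulo the Ext term.

In this paper we settle both questions. Among the defining relations of $\Lambda$, which are recalled in Section~\ref{operations}, are $\zeta\gamma=0$, $\psi_U\zeta=\zeta$ and $\gamma\psi_U=\gamma$. Adjoin a central generator $\theta$ of degree $-1$ with
\begin{equation}\label{theta}
2\theta=\theta^2=\theta\eta_O=\theta\eta_T=0,
\end{equation}
and replace those three relations by
\begin{equation}\label{new}
\zeta\gamma=\theta,\qquad \psi_U\zeta=\zeta+\theta c\tau,\qquad \gamma\psi_U=\gamma+\theta\ve r .
\end{equation}
Call the resulting ring $\tL$, so that $\tL/\theta\tL=\Lambda$. By a \emph{presentation} of a \ct-module $M$ we mean a homomorphism $d\colon F_1\to F_0$ of free $\tL$-modules, where the generators of $F_1$ lie in the complex part, whose reduction modulo $\theta$ is injective with cokernel $M$. The united $K$-theory of every real C*-algebra has a presentation.

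\begin{thm}[Main theorem]\label{main}
Let $A$ and $B$ be real separable C*-algebras such that $\C\otimes A$ satisfies the UCT. Let $d\colon F_1\to F_0$ and $d'\colon F_1'\to F_0'$ be any presentations of $K\crt(A)$ and $K\crt(B)$. Then
\begin{equation}\label{formula}
KK(A,B)\;\cong\;
\frac{\{(f_0,f_1,h)\mid f_0d-d'f_1=\theta h\}}
{\{(d'k+\theta a,\ kd+\theta b,\ ad-d'b)\}} .
\end{equation}
Here $f_i\colon F_i\to F_i'$ and $k\colon F_0\to F_1'$ are $\tL$-homomorphisms of degree $0$, while $h\colon F_1\to F_0'$, $a\colon F_0\to F_0'$ and $b\colon F_1\to F_1'$ are homomorphisms of degree $1$ between the reductions modulo $\theta$. Moreover:
\begin{enumerate}
\item[{\rm(1)}] The isomorphisms can be chosen so that the Kasparov product is
\begin{equation}\label{product}
(f_0',f_1',h')\circ(f_0,f_1,h)=(f_0'f_0,\ f_1'f_1,\ f_0'h+h'f_1).
\end{equation}
The real bootstrap category is thus equivalent to the category of presentations of countable rank.
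\item[{\rm(2)}] Replacing $d$ by its tensor products with the monogenic free $\tL$-modules gives $KK\crt(A,B)$ with all its operations, and gives the exact sequence \eqref{old}.
\end{enumerate}
\end{thm}

The hypothesis on $A$ is necessary. If \eqref{formula} holds for all $B$, then the complex $KK$-groups of $(\C\otimes A,B)$ vanish for every complex $B$ with $K_*(B)=0$, and this is equivalent to the UCT for $\C\otimes A$ (Section~23.10 of \cite{Black}).

We prove the theorem for arbitrary modules over the ring spectrum $KO$. For $KU$, and for $KO$ localized at an odd prime, methods of Bousfield and Franke identify the homotopy category of modules with the derived category of the coefficient ring; see Patchkoria \cite{Pat}. At the prime $2$, the results of \cite{Bou} and \cite{UCT} classify the objects, but we know of no earlier explicit description of the morphisms and their composition. One might hope for an equivalence with a derived category here too. That is impossible (Proposition~\ref{noequiv}), but Theorem~\ref{main} does give a fully faithful embedding into one (Corollary~\ref{dg}). Our model describes the additive category. We do not describe its exact triangles, or the external product of two arbitrary $KK$-elements.

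It is a general principle that secondary operations govern the composition of maps between mapping cones; see Baues and Dreckmann \cite{BD} and Sagave \cite{Sag}. Two devices make these operations computable here. The first is to measure a homotopy by comparing it with a preferred rational homotopy. This is the idea behind the $e$-invariant of Adams \cite{Adams} and the differential cohomology theories of Hopkins and Singer \cite{HS}. Such a measurement cannot see torsion. The second device, an approximation argument in the manner of Auslander and Buchweitz \cite{AB}, is to use only complex relations in a resolution. Then the homotopies that matter lie in torsion-free groups, and nothing is lost.

In Section~2 we refine united $K$-theory by rational data and compute the refined operations and products. Section~3 sets up the category of presentations. Section~4 contains the proof of the main theorem and its corollaries.

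\section{Refined United $K$-Theory}

We need to speak of homotopies between $KK$-elements and of functorial mapping cones. For this we use the fact that the $KK$-category of real separable C*-algebras is the homotopy category of a stable symmetric monoidal $\infty$-category \cite{LNS}.

\subsection{The Refined Category}

The endomorphism spectrum of $\R$ is the commutative ring spectrum $KO$, and the spectrum $K(A)$ of maps from $\R$ to $A$ is a $KO$-module. Let $\cM$ be the $\infty$-category of $KO$-modules, and let $[Y,Z]_n$ be the group of homotopy classes of maps $\Sigma^nY\to Z$. Let $T$ be the algebra of continuous functions $f\colon[0,1]\to\C$ with $f(1)=\overline{f(0)}$. We write $\R$, $\C$ and $T$ also for the corresponding $KO$-modules, and the letters $X,X',X''$ always stand for one of these three. They are finite modules, so they have duals $X^\vee$.

The united $K$-theory $K\crt(Y)$ consists of the three graded groups $[\R,X\otimes Y]_*$, called its real, complex and self-conjugate parts. Similarly, $KK\crt(A,B)$ consists of the groups $KK_*(A,X\otimes B)$. These \ct-modules are \emph{acyclic}, meaning that three standard sequences of operations are exact (\cite{Bou}; Proposition~2.4 of \cite{UCT}). The only one we use explicitly comes from the exact triangle
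\begin{equation}\label{wood}
\Sigma\R\xrightarrow{\ \eta_O\ }\R\xrightarrow{\ c\ }\C\longrightarrow\Sigma^2\R .
\end{equation}

The \emph{real bootstrap category} $\cB$ is the full subcategory of $KK$ formed by the real separable C*-algebras whose complexifications satisfy the UCT. The following is standard.

\begin{lemma}\label{modules}
The category $\cB$ is the smallest triangulated subcategory that contains $\R$ and is closed under countable direct sums. For $A\in\cB$ and separable $B$ we have $KK_*(A,B)\cong[K(A),K(B)]_*$ and $K(A)\otimes K(B)\simeq K(A\otimes B)$.
\end{lemma}

\begin{proof}
The subcategory generated by $\R$ lies in $\cB$ and is closed under summands. It contains $\C$ by \eqref{wood}, and hence every complex algebra that satisfies the UCT. If $A\in\cB$, it therefore contains the cone of $\eta_O$ on $A$, and then the cone of $\eta_O^3$. Since $\eta_O^3=0$, this last cone has $A$ as a summand. The two isomorphisms hold for $A=\R$ and pass to suspensions, cones and countable sums.
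\end{proof}

Write $Y_\Q$ for the rationalization of $Y$. The commutative ring spectrum $KO_\Q$ is obtained from the free commutative $\Q$-algebra on a class $\xi$ of degree $4$ by inverting $\xi$. Hence its category $\cM_\Q$ of modules is the derived $\infty$-category of differential graded $\Q[\xi^{\pm1}]$-modules (Section~7.1 of \cite{HA}). Let $\cV$ be the ordinary category of graded $\Q[\xi^{\pm1}]$-modules, all of which are free. Giving a module the zero differential defines a symmetric monoidal functor $\sigma\colon\cV\to\cM_\Q$. It preserves direct sums and is an equivalence on homotopy categories.

\begin{defn}
The \emph{refined category} is the pullback $\hM=\cM\times_{\cM_\Q}\cV$.
\end{defn}

An object of $\hM$ is a $KO$-module $Y$ with an identification of $Y_\Q$ with $\sigma(\pi_*Y_\Q)$. A morphism is a map $f$ in $\cM$ with a homotopy $\alpha_f$ from $f_\Q$ to $\sigma(\pi_*f_\Q)$. The $\infty$-category $\hM$ is additive and symmetric monoidal, and it has direct sums. Every object of $\cM$ lifts to it. Equivalences, dualizable objects and invertible objects are detected in $\cM$. We define $\Sigma$ by tensoring with a lift of $\Sigma\R$, and write $\{Y,Z\}_n$ for the group of homotopy classes of morphisms $\Sigma^nY\to Z$ in $\hM$.

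Let $f,g\colon Y\to Z$ be morphisms of $\hM$, and let $H$ be a homotopy between their underlying maps in $\cM$. Following $\alpha_f^{-1}$, then $H_\Q$, then $\alpha_g$ gives a loop in the space of maps $Y_\Q\to Z_\Q$. We denote its class by
$$e(H)\in[Y,Z_\Q]_1 .$$

\begin{lemma}\label{einv}
There are natural exact sequences
\begin{gather}
[Y,Z]_1\to[Y,Z_\Q]_1\xrightarrow{\ \partial\ }\{Y,Z\}_0\to[Y,Z]_0\to0,\label{seq1}\\
0\to[Y,Z\otimes\Q/\Z]_1\to\{Y,Z\}_0\to[Y,Z_\Q]_0.\label{seq2}
\end{gather}
The invariant $e$ has the following properties.
\begin{enumerate}
\item[{\rm(1)}] It is additive under concatenation, it vanishes on homotopies in $\hM$, and $e(uHv)=u\,e(H)\,v$ for morphisms $u,v$ of $\hM$.
\item[{\rm(2)}] If $\partial x=f-g$ in $\{Y,Z\}_0$, then there is a homotopy $H$ from $f$ to $g$ in $\cM$ with $e(H)=x$. If $[Y,Z]_1\to[Y,Z_\Q]_1$ is injective, then $H$ is unique up to homotopy with fixed endpoints.
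\end{enumerate}
\end{lemma}

\begin{proof}
A mapping space of $\hM$ is the homotopy pullback of the mapping spaces of $\cM$ and $\cV$ over that of $\cM_\Q$. The mapping space of $\cV$ is discrete, with one point for each component of that of $\cM_\Q$. The two sequences are the homotopy sequences of the two projections.

Statement (1) follows from the definition of $e$, because $\alpha_{ufv}$ is the composite of $\alpha_u$, $\alpha_f$ and $\alpha_v$. For (2), note that $\partial$ acts by adding a loop to $\alpha_f$. So, with the appropriate choice of sign for $\partial$, every homotopy $H$ satisfies $\partial e(H)=f-g$. If $\partial x=f-g$, then some $H$ exists by \eqref{seq1}, and $x-e(H)$ comes from $[Y,Z]_1$. This group acts freely and transitively on the classes of homotopies from $f$ to $g$, and an element changes $e(H)$ by its image in $[Y,Z_\Q]_1$. Both claims follow.
\end{proof}

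We fix lifts of $\R$, $\C$ and $T$ to $\hM$, taking the unit object for $\R$. The lift of $T$ can be chosen to be a commutative algebra. Indeed, $T_\Q$ and $\sigma(\pi_*T_\Q)$ are both free commutative $KO_\Q$-algebras on one class of degree $-1$, so they are equivalent as commutative algebras.

\subsection{The Operations}\label{operations}

We recall the graded ring $\Lambda$ whose graded left modules are the \ct-modules. It has three orthogonal idempotents, one for each of $\R$, $\C$ and $T$, and it is generated over them by
$$\ve\colon\R\to T,\qquad\zeta\colon T\to\C,\qquad\gamma\colon\C\to T,\qquad\tau\colon T\to\R$$
of degrees $0,0,-1,1$, by endomorphisms $\psi_U$ of $\C$ and $\psi_T$ of $T$ of degree $0$, and by invertible endomorphisms $\beta_O,\beta_U,\beta_T$ of $\R,\C,T$ of degrees $8,2,4$. Put
$$c=\zeta\ve,\quad r=\tau\gamma,\quad\eta_O=\tau\ve,\quad\eta_T=\gamma\beta_U\zeta,\quad\xi=r\beta_U^2c .$$
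We sort the relations into three groups:
\begin{gather}
\begin{aligned}
rc&=2,& cr&=1+\psi_U,&\psi_U^2&=1,\\
\psi_U\beta_U&=-\beta_U\psi_U,&\psi_T\ve&=\ve,&\tau\psi_T&=-\tau,\\
\ve\beta_O&=\beta_T^2\ve,&\tau\beta_T^2&=\beta_O\tau,&\tau\beta_T\ve&=0,\\
\ve\xi&=2\beta_T\ve,&\xi\tau&=2\tau\beta_T,&\beta_T\ve\tau&=\ve\tau\beta_T+\eta_T\beta_T;
\end{aligned}\tag{I}\\[6pt]
\begin{aligned}
\ve r\zeta&=1+\psi_T,&\gamma c\tau&=1-\psi_T,&\psi_T^2&=1,\\
\zeta\beta_T&=\beta_U^2\zeta,&\beta_T\gamma&=\gamma\beta_U^2,&\psi_T\beta_T&=\beta_T\psi_T;
\end{aligned}\tag{II}\\[6pt]
\zeta\gamma=0,\qquad\psi_U\zeta=\zeta,\qquad\gamma\psi_U=\gamma.\tag{III}
\end{gather}
Multiplying the last relation of (I) by $\beta_T^{-1}\ve$ on the right, or by $\tau$ on the left, gives
\begin{equation}\label{etas}
\ve\eta_O=-\gamma\beta_Uc,\qquad\eta_O\tau=-r\beta_U\zeta .
\end{equation}
In \cite{Kun,UCT} the three parts of a \ct-module are also required to be modules over $K_*(\R)$, $K_*(\C)$ and $K_*(T)$. This follows from the listed relations. For instance, $\eta_O=\tau\psi_T\ve=-\eta_O$, and \eqref{etas} gives $c\eta_O=0$ and $\eta_O^3=-r\beta_Uc\eta_O=0$.

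We use the following facts from Sections~2 and~3 of \cite{Bou} and Section~2.1 of \cite{UCT}.
\begin{enumerate}
\item[(F1)] We have $\Lambda=\bigoplus_{X,X'}[X,X']_*$. Equivalently, $K\crt(X^\vee)$ is free on one generator of degree $0$ in the part indexed by $X$.
\item[(F2)] The groups $[X,X']_n$ are finitely generated. Over $\Q[\xi^{\pm1}]$, the rational homotopy of $\R$ has a basis in degree $0$, that of $\C$ in degrees $0$ and $2$, and that of $T$ in degrees $0$ and $-1$. This determines all ranks used below.
\item[(F3)] Over $\Z[\beta_U^{\pm1}]$, the modules $[\R,\C]_*$, $[\C,\C]_*$ and $[T,\C]_*$ have the bases $\{c\}$, $\{1,\psi_U\}$ and $\{\zeta,c\tau\}$. The modules $[\C,\R]_*$ and $[\C,T]_*$ have the bases $\{r\}$ and $\{\gamma,\ve r\}$.
\item[(F4)] A \ct-module is free if and only if it is acyclic and its complex part is a free abelian group (Theorem~3.2 of \cite{Bou}).
\end{enumerate}
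The group $[T,T]_1$ has rank one. Modulo torsion it is generated by $\ve\tau$, because $\zeta\ve\tau\gamma=1+\psi_U$ is indivisible. Also, the groups $[X,\C\otimes X']_*$ are torsion-free, so by \eqref{wood} the torsion of $\Lambda$ consists of the multiples of $\eta_O\in K_1(\R)$. This class acts on $\C$ as $0$ and on $T$ as $\eta_T$. Hence the torsion ideal of $\Lambda$ is generated by $\eta_O$ and $\eta_T$.

\begin{defn}
The ring $\tL$ has the generators of $\Lambda$ and a central generator $\theta$ of degree $-1$, subject to (I), (II), \eqref{theta} and \eqref{new}.
\end{defn}

Since $\theta^2=0$, the product $\theta x$ makes sense for $x\in\Lambda$. By \eqref{etas}, the ring $\tL$ satisfies
\begin{equation}\label{ceta}
c\eta_O=\theta\beta_Uc,\qquad\eta_Or=\theta r\beta_U .
\end{equation}

Let $\hL=\bigoplus_{X,X'}\{X,X'\}_*$ be the ring of refined operations. By \eqref{seq1} we have $\{\R,\R\}_{-1}=\Q/\Z$, and we write $\br q$ for the element corresponding to $q$. As an endomorphism of the unit object, it acts on all objects and is central in the graded sense. By \eqref{seq1} again there is an exact sequence
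\begin{equation}\label{ext}
0\to\Q/\Z\otimes\Lambda_{n+1}\to\hL_n\to\Lambda_n\to0,\qquad q\otimes x\mapsto\br qx,
\end{equation}
and the kernel of $\hL\to\Lambda$ has square zero.

\begin{prop}\label{ring}
The generators of $\Lambda$ have lifts to $\hL$ which, with $\theta=\br{1/2}$, satisfy the relations of $\tL$. The resulting homomorphism $\tL\to\hL$ is injective. An element $x\in\Lambda$ satisfies $\theta x=0$ if and only if it is divisible by $2$ modulo torsion.
\end{prop}

\begin{proof}
When $[X,X']_{n+1}$ is finite, we have $\{X,X'\}_n=[X,X']_n$. By (F2), it follows that $\ve,\tau,c,r,\psi_U,\beta_O$ and $\beta_U$ have unique lifts. It also follows that the relations (I) hold for any lifts of the remaining generators.

\emph{Step 1.} Choose lifts of $\zeta$ and $\gamma$. Then $\ve r\zeta+\gamma c\tau-2=\br q\ve\tau$ for some $q$. Adding $\br yc\tau$ to $\zeta$ adds $2y$ to $q$. Since $\Q/\Z$ is divisible, we can arrange that
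\begin{equation}\label{two}
\ve r\zeta+\gamma c\tau=2 .
\end{equation}

\emph{Step 2.} By (F3) we can write $\zeta\gamma=\br p+\br q\psi_U$. Multiplying \eqref{two} by $\zeta$ on the left gives
$$\psi_U\zeta=\zeta-\br{p+q}c\tau .$$
Multiplying this by $\gamma$ on the right gives $\br q+\br p\psi_U=-\br q-\br p\psi_U$, so $2p=2q=0$. We may therefore add $\br qc\tau$ to $\zeta$ without disturbing \eqref{two}. This removes the coefficient of $\psi_U$ in $\zeta\gamma$. After renaming, we have
\begin{equation}\label{almost}
\zeta\gamma=\br p,\qquad\psi_U\zeta=\zeta+\br pc\tau,\qquad\gamma\psi_U=\gamma+\br p\ve r,
\end{equation}
with $p\in\{0,1/2\}$. The third equation is \eqref{two} multiplied by $\gamma$ on the right. Put $\psi_T=\ve r\zeta-1$. The first row of (II) follows from \eqref{two} and $rc=2$. We also have $\zeta\psi_T=\psi_U\zeta$.

\emph{Step 3.} The lifts of $\beta_T$ are invertible and differ by the elements $\br y\beta_T\ve\tau$. Multiplication by $\zeta$ takes these bijectively to the elements $\br y\beta_U^2c\tau$, which form the kernel of $\{T,\C\}_4\to[T,\C]_4$. So there is exactly one lift with $\zeta\beta_T=\beta_U^2\zeta$. The difference $\psi_T\beta_T-\beta_T\psi_T$ has the form $\br y\beta_T\ve\tau$ and is killed by $\zeta$, so it vanishes. Finally, $\beta_T\gamma-\gamma\beta_U^2=\br y\ve r\beta_U^2$ for some $y$. Applying $\zeta$ gives $0=\br y(1+\psi_U)\beta_U^2$, so $y=0$. This proves (II).

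\emph{Step 4.} We show that $p=1/2$. Equations \eqref{etas} use only (I), so $c\eta_O=\br p\beta_Uc$ in $\hL$. By \eqref{seq2}, the element $\eta_O\in\{\R,\R\}_1$ is a nonzero element of the subgroup $K_2(\R;\Q/\Z)$. Its product with $c$ is its image in $K_2(\C;\Q/\Z)\subset\{\R,\C\}_1$. By \eqref{wood}, the kernel of $c$ on $K_2(\R;\Q/\Z)$ is a quotient of $K_1(\R;\Q/\Z)$. The latter group is zero, since $K_1(\R)$ is finite and $K_0(\R)$ is torsion-free. Thus $c\eta_O\ne0$ and $p=1/2$.

\emph{Step 5.} We now have a homomorphism $\tL\to\hL$ over $\Lambda$, so its kernel lies in $\theta\tL$. Let $J$ be the sum of $2\Lambda$ and the torsion ideal. By \eqref{theta}, multiplication by $\theta$ is a surjection $\Lambda/J\to\theta\tL$. By \eqref{ext}, its composite with the map to $\hL$ is injective. This proves the last two assertions.
\end{proof}

The \emph{refined united $K$-theory} of an object $Y$ of $\hM$ is the $\hL$-module
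$$\hK(Y)=\textstyle\bigoplus_X\{\R,X\otimes Y\}_* .$$
It commutes with direct sums, by \eqref{seq1}. Let $F$ be a free $\tL$-module, with generators of degrees $n_i$ in the parts indexed by $X_i$, and put $P_F=\bigoplus_i\Sigma^{n_i}X_i^\vee$. By duality,
$$\{P_F,Y\}_0=\Hom_{\tL}(F,\hK(Y)),\qquad\hK(P_F)=\hL\otimes_{\tL}F .$$
So $F\mapsto P_F$ is an additive functor to the homotopy category of $\hM$. Writing $\bar F=F/\theta F$, we have $K\crt(P_F)=\bar F$. We identify $[P_F,Y]_1$ with the group of homomorphisms $\bar F\to K\crt(Y)$ of degree $1$. If $a\colon\bar F\to\bar F'$ has degree $1$, then $\theta a\colon F\to F'$ has degree $0$, and
\begin{equation}\label{half}
\theta a=\partial(a/2)\quad\text{in }\{P_F,P_{F'}\}_0 .
\end{equation}

\subsection{The Product}

This subsection is needed only for part (2) of the main theorem. We show that just one of the relations for a \ct-pairing is deformed. Put $D=\ve\tau$.

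\begin{defn}\label{pairing}
A \emph{pairing} of $\tL$-modules consists of three graded biadditive products, one on each part, with the following properties. The elements $\theta,\beta_O,\beta_U,\beta_T$ can be moved from a product onto either factor. The operations $\ve,\zeta,\psi_U,\psi_T$ are multiplicative. Finally,
\begin{gather}
\gamma(m\cdot\zeta n)=\gamma m\cdot n,\qquad\gamma(\zeta m\cdot n)=(-1)^{|m|}m\cdot\gamma n,\label{pg}\\
\tau(m\cdot\ve n)=\tau m\cdot n,\qquad\tau(\ve m\cdot n)=(-1)^{|m|}m\cdot\tau n,\label{pt}\\
D(m\cdot n)=Dm\cdot n+(-1)^{|m|}m\cdot Dn+\eta_T(m\cdot n)+\theta\,Dm\cdot Dn.\label{pd}
\end{gather}
The tensor product $M\otimes N$ is the universal target of a pairing on $M$ and $N$.
\end{defn}

For $\theta=0$ this is Definition~3.1 of \cite{Kun}; the further relations there concern composite operations and follow from ours. Thus $M\otimes N$ reduces modulo $\theta$ to $\bar M\otimes\scrt\bar N$. By Proposition~4.1 and Theorem~4.2 of \cite{Kun}, the external product in united $K$-theory is a \ct-pairing, and
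\begin{equation}\label{kun}
\bar F\otimes\scrt\bar F'\cong K\crt(P_F\otimes P_{F'})
\end{equation}
for free $F$ and $F'$. (Both sides commute with sums, so only monogenic modules are needed.)

\begin{prop}\label{pairs}
The external product lifts to a natural pairing of $\hK(Y)$ and $\hK(Z)$ into $\hK(Y\otimes Z)$.
\end{prop}

\begin{proof}
We must lift the multiplications of $\C$ and $T$. That of $\C$ has a unique lift. For $T$ we start with the commutative algebra structure fixed above.

Each relation is an identity between morphisms $X\otimes X'\to X''$, and it can be checked on the generators $m\in\hK(X^\vee)$ and $n\in\hK(X'^\vee)$. It holds in $\cM$. So if its degree is $i$, the error lies in $\Q/\Z\otimes[X\otimes X',X'']_{i+1}$. This group is zero for \eqref{pt} and for the relations concerning $\ve$, $\psi_U$, $\beta_O$ and $\beta_U$. The relation for $\theta$ holds because $\theta$ is an endomorphism of the unit.

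To find the other errors, note that $\C\otimes X'$ is a sum of suspensions of $\C$. Its coordinates are the maps $m\cdot\varphi n$, where $\varphi$ runs through the basis of $[X',\C]_*$ in (F3). Together with (F3), this gives the bases used below.

The error in the multiplicativity of $\zeta$ has the form
$$\br p\,c\tau m\cdot\zeta n+\br q\,\zeta m\cdot c\tau n .$$
Taking $n$, and then $m$, to be the unit shows that $p=q=0$. It follows that multiplication by $\beta_T\ve\in\{\R,T\}_4$ is a lift of $\beta_T$ satisfying $\zeta\beta_T=\beta_U^2\zeta$. By Step~3 above it is the chosen lift. Since $T$ is associative and commutative, $\beta_T$ can be moved onto either factor.

The error in the first relation of \eqref{pg} has the form
$$\br p\,\ve r(m\cdot\zeta n)+\br q\,\gamma(m\cdot c\tau n).$$
The operation $\zeta$ takes both sides of the relation to $\theta m\cdot\zeta n$. So $\br p(m+\psi_Um)\cdot\zeta n=0$, and $p=0$. Now change the product on the self-conjugate part by adding $\br y\gamma(c\tau m\cdot c\tau n)$. The relations already proved are preserved, since $\zeta\gamma=0$ and $c\tau\beta_T=\beta_U^2c\tau$ in $\Lambda$. The coefficient $q$ changes by $\pm2y$, because in $\cM$ we have
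$$\gamma(c\tau\gamma m\cdot c\tau n)=\gamma((m+\psi_Um)\cdot c\tau n)=2\gamma(m\cdot c\tau n).$$
We choose $y$ so that $q$ becomes zero.

In the same way, applying $\zeta$ shows that the error in the second relation of \eqref{pg} has the form $\br q\gamma(c\tau m\cdot n)$. Put $m=\gamma u$. By the first relation, both sides become $\theta\gamma(u\cdot n)$. The error becomes $\pm\br q(\gamma(u\cdot n)+\gamma(u\cdot\psi_Un))$, so $q=0$.

Next consider \eqref{pd}. The group $[T\otimes T,T]_2$ has rank one. Substitute $m=\gamma u$ and $n=\gamma v$, with $u$ and $v$ of degree $0$. Then $Dm\cdot Dn$ becomes the indivisible element $\ve r(u\cdot v)+\ve r(u\cdot\psi_Uv)$. So this substitution detects the error. By \eqref{pg} and \eqref{new},
\begin{align*}
D(m\cdot n)&=\theta\ve r(u\cdot v),\qquad\eta_T(m\cdot n)=0,\\
Dm\cdot n-m\cdot Dn&=\gamma(\psi_Uu\cdot v-u\cdot\psi_Uv)=\theta\ve r(u\cdot\psi_Uv).
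\end{align*}
Hence \eqref{pd} holds.

Finally put $G=\gamma c\tau=1-\psi_T$. Applying $\gamma\zeta$ to \eqref{pd} gives
$$G(m\cdot n)=Gm\cdot n+m\cdot Gn+\theta\gamma(c\tau m\cdot c\tau n).$$
By \eqref{pg} the last term is $Gm\cdot Gn$, and it is killed by $2$. So $\psi_T$ is multiplicative.
\end{proof}

\begin{lemma}\label{tensor}
If $E$ and $F$ are free $\tL$-modules, then $E\otimes F$ is free, and $P_{E\otimes F}\cong P_E\otimes P_F$ naturally in the homotopy category of $\hM$. If $F$ has a basis in the complex part, then so has $E\otimes F$.
\end{lemma}

\begin{proof}
By \eqref{kun} and (F4), the reduction of $E\otimes F$ is the free module $K\crt(P_E\otimes P_F)$. If $F$ has a complex basis, then $P_E\otimes P_F$ is a sum of suspensions of $\C\simeq\C^\vee$, so this module has a complex basis too. Lift a basis to $E\otimes F$. The lifts generate, since $\theta^2=0$. Proposition~\ref{pairs} gives a natural map $E\otimes F\to\hK(P_E\otimes P_F)$. The images of the lifts define a morphism into $P_E\otimes P_F$ which is an equivalence in $\cM$, and hence in $\hM$. So these images form an $\hL$-basis. Since $\tL\subset\hL$, the lifts form a $\tL$-basis, and the lemma follows.
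\end{proof}

\section{The Category of Presentations}

In this section we describe the algebraic side of the main theorem. Homomorphisms have degree $0$ unless we say otherwise. We call a free module \emph{complex} if it has a basis in its complex part.

\subsection{Defining the Category}

A \emph{presentation} is a homomorphism $d\colon F_1\to F_0$ of free $\tL$-modules such that $F_1$ is complex and $\bar d\colon\bar F_1\to\bar F_0$ is injective. It is enough to test injectivity on the complex part. Indeed, $\bar F_1$ is torsion-free by (F3), while the relations $rc=2$ and $\ve r\zeta+\gamma c\tau=2$ show that a submodule with zero complex part is killed by $2$.

\begin{defn}
The objects of the category $\cA$ are the presentations. The group $\cA(d,d')$ is the quotient on the right of \eqref{formula}, and composition is given by \eqref{product}. We write
$$N(k,a,b)=(d'k+\theta a,\ kd+\theta b,\ ad-d'b)$$
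for the triples in the denominator.
\end{defn}

Composition of triples is associative and biadditive, with identity $(1,1,0)$. It passes to the quotient because
\begin{align*}
(f_0,f_1,h)\circ N(k,a,b)&=N(f_1k,\ f_0a+hk,\ f_1b),\\
N(k,a,b)\circ(f_0,f_1,h)&=N(kf_0,\ af_0,\ bf_1-kh).
\end{align*}
Thus $\cA$ is an additive category.

If $E$ is free, then $E\otimes d$ is again a presentation. This follows from Lemma~\ref{tensor}, since on complex parts we are tensoring $\bar d$ with a free $\Z[\beta_U^{\pm1}]$-module. The next definition is modeled on that of $\Hom\scrt$ in Section~3.1 of \cite{UCT}. Let $E(n,X)$ be the free $\tL$-module on one generator of degree $n$ in the part indexed by $X$.

\begin{defn}\label{united}
The part of $\cA\crt(d,d')$ indexed by $X$ is, in degree $n$, the group $\cA(E(n,X)\otimes d,d')$. An operation $\varphi\colon X\to X'$ of degree $i$ defines a homomorphism $\mu\colon E(n+i,X')\to E(n,X)$, which sends the generator to $\varphi$ times the generator. We let $\varphi$ act on $\cA\crt(d,d')$ by composition with $(\mu\otimes1,\mu\otimes1,0)$.
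\end{defn}

\subsection{Presentations and Acyclic Objects}

\begin{prop}\label{exists}
Every acyclic \ct-module $M$ has a presentation. If $M$ is countable, it has one of countable rank.
\end{prop}

\begin{proof}
Choose an exact sequence $0\to G_1\to G_0\to M\to0$ with $G_0$ a free \ct-module, countable if $M$ is. Then $G_1$ is free by (F4). Define a homomorphism $j\colon G_1\to G_1'$ to a complex free module as follows, using new generators $w,w'$ for each generator $g$ of $G_1$:
$$j(g)=rw,\qquad j(g)=w,\qquad j(g)=\ve rw+\gamma w',$$
according as $g$ is real, complex or self-conjugate. In the first case $j(cg)=(1+\psi_U)w$. In the third case $j(\zeta g)=(1+\psi_U)w$ and $j(c\tau g)=(1+\psi_U)w'$. So by (F3), the complex part of $j$ is a split injection of groups.

Push the sequence out along $j$ to obtain $0\to G_1'\to G_0'\to M\to0$. The module $G_0'$ is acyclic, being an extension of acyclic modules. Its complex part is the direct sum of the complex parts of $G_0$ and $\coker j$, so it is a free group. By (F4), $G_0'$ is free. Any lift to $\tL$ of the matrix of $G_1'\to G_0'$ is a presentation of $M$.
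\end{proof}

Let $d$ and $d'$ be presentations of $M$ and $M'$. Write $\Hom(M,M')$ for the group of \ct-homomorphisms of degree $0$, and $\Ext(M,M')_1$ for the first derived functor of the homomorphisms of degree $1$. The latter is the group of homomorphisms $x\colon\bar F_1\to\bar F_0'$ of degree $1$, modulo those of the form $ad-d'b$. A triple $(f_0,f_1,h)$ reduces modulo $\theta$ to a chain map, and so induces a homomorphism $\rho(f_0,f_1,h)\colon M\to M'$.

\begin{prop}\label{algseq}
The formula $\kappa(x)=(0,0,2x)$ gives a natural exact sequence
$$\Ext(M,M')_1\xrightarrow{\ \kappa\ }\cA(d,d')\xrightarrow{\ \rho\ }\Hom(M,M')\to0 .$$
\end{prop}

\begin{proof}
The map $\rho$ kills each $N(k,a,b)$. The map $\kappa$ is well defined because $\kappa(ad-d'b)=N(0,2a,2b)$. Clearly $\rho\kappa=0$, and naturality follows from \eqref{product}.

A homomorphism $M\to M'$ lifts to a chain map over $\Lambda$, whose components lift to maps $f_0,f_1$ over $\tL$. Then $f_0d-d'f_1$ vanishes modulo $\theta$. Since $F_1$ is free, it equals $\theta h$ for some $h$. So $\rho$ is onto.

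Suppose that $\rho(f_0,f_1,h)=0$. Then $f_0\equiv d'k$ modulo $\theta$ for some $k$, and $f_1\equiv kd$ because $\bar d'$ is injective. After subtracting some $N(k,a,b)$, we may assume that $f_0=f_1=0$. Then $\theta h=0$. The values of $h$ on the generators lie in the complex part of $\bar F_0'$, which is torsion-free. By Proposition~\ref{ring}, $h=2x$ for a unique $x$.
\end{proof}

\section{The Universal Coefficient Theorem}

The main theorem will follow from a statement about all $KO$-modules.

\begin{thm}\label{equiv}
There is an additive equivalence $\Phi$ from $\cA$ to the homotopy category of $KO$-modules, with $K\crt(\Phi d)=\coker\bar d$. The map $\kappa$ of Proposition~\ref{algseq} is injective. For free $E$ there are isomorphisms $\Phi(E\otimes d)\cong P_E\otimes\Phi d$, natural in $E$.
\end{thm}

We first construct the equivalence, and then treat the operations.

\subsection{Proof of the UCT --- The Kasparov Product}

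For each presentation $d$, write $P_i=P_{F_i}$ and choose a morphism $P_1\to P_0$ in $\hM$ representing $d$. Let $\Phi d$ be the cone of the underlying map in $\cM$. Since $\bar d$ is injective, $K\crt(\Phi d)=\coker\bar d$.

Let $(f_0,f_1,h)$ be a triple from $d$ to $d'$, and choose representatives of $f_0$ and $f_1$ in $\hM$. By \eqref{half}, we have $f_0d-d'f_1=\partial(h/2)$. Because $F_1$ is complex, $[P_1,P_0']_1$ is a product of groups from the complex part of $\bar F_0'$. These groups are torsion-free, so $[P_1,P_0']_1$ injects into $[P_1,(P_0')_\Q]_1$. Lemma~\ref{einv} therefore gives a unique class of homotopies
$$H\colon f_0d\simeq d'f_1\quad\text{in }\cM,\qquad e(H)=h/2 .$$
The square with this homotopy induces a map of cones, whose class we call
$$\Phi(f_0,f_1,h)\in[\Phi d,\Phi d']_0 .$$

\begin{lemma}
This defines an additive functor on $\cA$.
\end{lemma}

\begin{proof}
Let $g_0$ and $g_1$ be any representatives in $\hM$ of $f_0-\theta a$ and $f_1-\theta b$. By Lemma~\ref{einv} there are homotopies $G_i\colon f_i\simeq g_i$ in $\cM$ with $e(G_0)=a/2$ and $e(G_1)=b/2$. Deforming the square along $G_0$ and $G_1$ does not change the class of the map of cones. It replaces $H$ by the concatenation $H'$ of $(G_0d)^{-1}$, $H$ and $d'G_1$, and
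$$e(H')=(h-ad+d'b)/2 .$$
So the new square is the one attached to $(f_0,f_1,h)-N(0,a,b)$. The case $a=b=0$ shows that the choice of representatives does not matter. The general case shows that $\Phi$ is unchanged by subtracting $N(0,a,b)$.

When the squares of two composable triples are pasted together, the homotopy is the concatenation of $f_0'H$ and $H'f_1$, where now $H'$ belongs to the second triple. Its invariant is $(f_0'h+h'f_1)/2$. Thus $\Phi$ respects \eqref{product}. It also preserves identities. In particular, the triple $(1,1,0)$ gives a canonical isomorphism between the cones of two representatives of the same $d$. Representing $d\oplus d'$ by a direct sum, we see that $\Phi$ preserves finite direct sums. So it is additive on triples.

Finally, the square attached to $N(k,0,0)=(d'k,kd,0)$ carries the associativity homotopy. It is a composite of two squares through the identity map of $P_1'$, whose cone is zero. So $\Phi N(k,0,0)=0$.
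\end{proof}

Put $M=\coker\bar d$ and $M'=\coker\bar d'$. Applying $[-,\Phi d']_*$ to the triangle $P_1\to P_0\to\Phi d\to\Sigma P_1$ gives a short exact sequence
\begin{equation}\label{topseq}
0\to\Ext(M,M')_1\to[\Phi d,\Phi d']_0\to\Hom(M,M')\to0 .
\end{equation}
Its first map sends $x$ to the composite
$$\Phi d\to\Sigma P_1\xrightarrow{\ x\ }P_0'\to\Phi d' .$$
The square attached to $\kappa(x)=(0,0,2x)$ consists of two zero maps and the loop $x$. So $\Phi\kappa(x)$ is this composite, up to a sign that depends only on conventions. Also, $\Phi(f_0,f_1,h)$ induces $\rho(f_0,f_1,h)$ on united $K$-theory. Hence $\Phi$ maps the sequence of Proposition~\ref{algseq} to \eqref{topseq}, by isomorphisms on the outer terms. It follows that $\kappa$ is injective and that $\Phi$ is fully faithful.

Now let $Y$ be a $KO$-module, and let $d$ be any presentation of $K\crt(Y)$; one exists by Proposition~\ref{exists}. The surjection $\bar F_0\to K\crt(Y)$ is induced by a map $P_0\to Y$ whose composite with $d$ is null. This map extends to $\Phi d\to Y$. The extension induces the identity on united $K$-theory, so it is an equivalence. Thus $\Phi$ is essentially surjective.

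\subsection{Proof of the UCT --- The United Operations}

Let $E$ be free. By Lemma~\ref{tensor}, we may represent $E\otimes d$ by the tensor product of $P_E$ with the chosen representative of $d$. Its cone is $P_E\otimes\Phi d$. For a homomorphism $\mu\colon E'\to E$, the square formed by the maps $P_\mu\otimes1$ and $1\otimes d$ commutes by a homotopy in $\hM$. That homotopy has invariant $0$, so the square is the one attached to $(\mu\otimes1,\mu\otimes1,0)$. Hence
\begin{equation}\label{mu}
\Phi(\mu\otimes1,\mu\otimes1,0)=P_\mu\otimes1_{\Phi d} .
\end{equation}
This completes the proof of Theorem~\ref{equiv}.

\begin{proof}[Proof of Theorem~\ref{main}]
For each algebra $A$ with a presentation $d$, fix an equivalence $\Phi d\simeq K(A)$ inducing the identity on united $K$-theory. Lemma~\ref{modules} and Theorem~\ref{equiv} give isomorphisms
$$KK(A,B)\cong[K(A),K(B)]_0\cong\cA(d,d')$$
which respect composition. This proves \eqref{formula} and \eqref{product}. The united $K$-theory of a separable algebra is countable, so it has a presentation of countable rank. Conversely, if $d$ has countable rank, then $P_1$, $P_0$ and the map between them come from $\cB$ by Lemma~\ref{modules}, and so does the cone. This proves (1).

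For $E=E(n,X)$ we have $P_E=\Sigma^nX^\vee$, and therefore
$$KK_n(A,X\otimes B)\cong[P_E\otimes K(A),K(B)]_0\cong\cA(E\otimes d,d').$$
By \eqref{mu} these isomorphisms respect the operations of Definition~\ref{united}. That is,
$$KK\crt(A,B)\cong\cA\crt(d,d')$$
as \ct-modules. Lastly, apply Proposition~\ref{algseq} to $E\otimes d$, which presents $\bar E\otimes\scrt K\crt(A)$. By definition, $\Hom\scrt(M,M')$ consists of the groups $\Hom(\bar E\otimes\scrt M,M')$, and $\Ext\scrt$ is its derived functor in $M'$. So as $E$ varies we obtain the exact sequence \eqref{old}. This proves (2).
\end{proof}

\subsection{Some Corollaries}

We begin with the splitting of the real part of \eqref{old}. In the next statement, $\Hom$ and $\Ext$ stand for the two outer groups in Proposition~\ref{algseq}.

\begin{cor}\label{split}
Let $A\in\cB$ and let $B$ be separable.
\begin{enumerate}
\item[{\rm(1)}] The formula $\delta(f_0,f_1,h)=h$ defines a homomorphism $\delta\colon KK(A,B)\to\Ext$ with $\delta\kappa=2$ and $\delta(gf)=\rho(g)\delta(f)+\delta(g)\rho(f)$. So if $2$ acts invertibly on the Ext groups concerned, then $\ker\delta$ is a splitting compatible with the Kasparov product.
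\item[{\rm(2)}] Suppose that $f=(f_0,f_1,h)$ and $n\rho(f)=0$. Write $nf_0=d'k+\theta a$ and $nf_1=kd+\theta b$. Then
$$nf=\kappa(x),\qquad x=\tfrac12(nh-ad+d'b).$$
If $\Hom$ is finitely generated, the sequence splits as a sequence of groups if and only if $x\in n\Ext$ for all such $f$ and all powers $n$ of $2$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is read off from \eqref{formula} and \eqref{product}. The formula in (2) comes from subtracting $N(k,a,b)$ from $nf$. An extension of a finitely generated abelian group splits exactly when each element killed by a prime power $n$ has a lift killed by $n$. Here this means that $x\in n\Ext$. For odd $n$ the condition always holds, since $2x=n\delta(f)$.
\end{proof}

The next corollary shows that the product carries information that the groups do not. Let $\cO_n$ be the real Cuntz algebra, and let $S$ denote suspension of C*-algebras.

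\begin{cor}\label{examples}
\begin{enumerate}
\item[{\rm(1)}] Let $A=\cO_5\oplus S\R\oplus S\C$. The ring homomorphism $KK(A,A)\to\Hom(K\crt(A),K\crt(A))$ has an additive section, but no section that is a ring homomorphism.
\item[{\rm(2)}] Let $A=\cO_3\oplus S\R$. Then $K\crt(A)$ has an automorphism of order $2$ all of whose lifts to $KK(A,A)$ have multiplicative order $4$.
\end{enumerate}
\end{cor}

In particular, the involution in (2) is not induced by an action of $\Z_2$ on any algebra in $\cB$. In the complex case, every involution of a countable $\Z_2$-graded abelian group is induced by an action on a Kirchberg algebra that satisfies the UCT \cite{BKP}.

\begin{proof}
Fix $l\ge1$. Let $F_0$ have real generators $x$ and $y$ of degrees $0$ and $2$, let $F_1$ have one complex generator $u$ of degree $0$, and put
$$du=l\,cx-\beta_U^{-1}cy .$$
Then $d\psi_Uu=l\,cx+\beta_U^{-1}cy$ and $d\,ru=2lx$. So $d$ is a presentation. In its cokernel $2lx=0$, and the complex part is $\Z_{2l}[\beta_U^{\pm1}]$, generated by $cx$. Thus $x$ extends to a map from the cone of $2l\colon\R\to\R$ to $\Phi d$. This map is an isomorphism on complex $K$-theory, so it is an equivalence by \eqref{wood} and $\eta_O^3=0$. The unit of $\cO_{2l+1}$ has the same properties as $x$. Hence $d$ presents $K\crt(\cO_{2l+1})$.

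For any target $M'$, the groups $\Hom$ and $\Ext$ are the kernel for $i=0$ and the cokernel for $i=1$ of
$$M'^O_i\oplus M'^O_{i+2}\to M'^U_i,\qquad(s,t)\mapsto l\,cs-\beta_U^{-1}ct ,$$
where $O$ and $U$ denote the real and complex parts. In particular, $\Ext=0$ for the target $\cO_{2l+1}$.

The algebra $S\R$ is presented by one real generator $z$ of degree $-1$ and no relations. For this target, $\Hom\cong\Z_2$ is generated by $x\mapsto\eta_Oz$, and $\Ext\cong\Z_2$ is generated by $\beta_Ucz$. By \eqref{ceta}, the generator of $\Hom$ lifts to the triple $f$ with
$$f_0x=\eta_Oz,\qquad f_0y=0,\qquad f_1=0,\qquad hu=l\beta_Ucz .$$
Then $2f=\kappa(l\beta_Ucz)$. We recover the familiar fact that $KK(\cO_{2l+1},S\R)$ is $\Z_4$ for odd $l$ and $\Z_2\oplus\Z_2$ for even $l$.

The algebra $S\C$ is presented by one complex generator $w$ of degree $-1$. For this target $\Hom=0$, while $\Ext\cong\Z_{2l}$ is generated by $\beta_U\psi_Uw=-\beta_Uw$. Let $g\colon S\R\to S\C$ be given by $z\mapsto rw$. By \eqref{ceta}, the triple $gf$ sends $x$ to $\theta r\beta_Uw$, and its third entry sends $u$ to $l\beta_U(1+\psi_U)w$. Subtract $N(0,a,0)$, where $ax=r\beta_Uw$ and $ay=0$. What remains has third entry
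$$l\beta_U(1+\psi_U)w-l(1+\psi_U)\beta_Uw=2l\beta_U\psi_Uw .$$
So $gf=\kappa(l\beta_U\psi_Uw)\ne0$. The other lift of $\rho(f)$ has the same product with $g$, because $g\kappa(\beta_Ucz)=\kappa(\beta_Uw+\beta_U\psi_Uw)=0$.

For both algebras in the statement, $\Ext$ vanishes on the summands with source $S\R$ or $S\C$. Take $l=2$. The computations show that each summand of the sequence splits. But $\rho(g)\rho(f)=0$, while the product of any two lifts of $\rho(g)$ and $\rho(f)$ is $gf\ne0$. This proves (1). Take $l=1$. The lifts of the involution $1+\rho(f)$ are $1\pm f$, and both have order $4$. This proves (2).
\end{proof}

Formula \eqref{formula} can also be read in a derived category. Define a differential graded ring
$$\mathbf\Lambda=\tL\oplus t\cdot(\Lambda/\text{torsion}),\qquad t^2=0,\qquad\partial t=\theta .$$
Here $\tL$ lies in homological degree $0$, and $t$ is central, of homological degree $1$ and internal degree $-1$. Modules over $\mathbf\Lambda$ carry both gradings, and only the homological one produces signs.

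\begin{cor}\label{dg}
The real bootstrap category and the homotopy category of $KO$-modules embed as full additive subcategories of the derived category of $\mathbf\Lambda$.
\end{cor}

\begin{proof}
Send $d$ to the cone of $\mathbf\Lambda\otimes_{\tL}d$. It is generated by elements $x\in F_0$ in homological degree $0$ and elements $su$, for $u\in F_1$, in degree $1$, with $\partial(su)=du$. This module is semifree, so its morphisms in the derived category are homotopy classes of chain maps. A map of degree $0$ has the form $x\mapsto f_0x$, $su\mapsto sf_1u+t\,hu$. It is a chain map exactly when $f_0d-d'f_1=\theta h$, and such maps compose by \eqref{product}. A homotopy has the form $x\mapsto skx+t\,ax$, $su\mapsto t\,sbu$, and its boundary is $N(k,a,b)$. Dividing by torsion has no effect, since $h$ and $b$ lie in torsion-free groups and $N(0,a,0)=0$ when $a$ has torsion values.
\end{proof}

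In the complex case the bootstrap category fills out the countable part of a derived category. Our last result says that no choice of differential graded ring achieves this in the real case, even if exact triangles are ignored. It rests on the fact that in an algebraic triangulated category the cone of multiplication by $n$ is killed by $n$; see Schwede \cite{Sch}.

\begin{prop}\label{noequiv}
The category $\cB$ is not equivalent, as an additive category, to any algebraic triangulated category.
\end{prop}

\begin{proof}
Suppose that $\cB$ had a second triangulation which is algebraic. Let $j\colon\R\to Z$ be the map to the cone of $2\colon\R\to\R$ in that triangulation, so that $2\cdot1_Z=0$. Let $i\colon\R\to\cO_3$ be the map to the usual cone. Since $2i=0$ and $2j=0$, each of $i$ and $j$ factors through the other. The resulting composite $\cO_3\to Z\to\cO_3$ fixes $i$. So it is an isomorphism on complex $K$-theory, and hence a $KK$-equivalence. It follows that $2\cdot1_{\cO_3}=0$. This contradicts $KK(\cO_3,S\R)\cong\Z_4$.
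\end{proof}

\end{document}
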